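\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\def\pa{\partial}
\def\oH{\operatorname{H}}
\def\Ind{\operatorname{Ind}}
\def\ch{\operatorname{ch}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\wL{\widetilde{L}}
\def\ox{\bar{x}}

\begin{document}

\title[Dirac operators and index bundles]
{Dirac Operators and Index Bundles on Foliations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benameur and Heitsch proved that the $K$-theory index and the index bundle of a leafwise Dirac operator have the same Chern character in degree $2k$ when the Novikov-Shubin invariants exceed $k$. We deduce this from two estimates and one factorization. Their hypotheses on the spectral projections for the intervals $(0,\epsilon)$ are not needed.
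\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

In this paper, we give a short proof of the index bundle theorem of Benameur and Heitsch \cite[Theorems 4.1 and 4.2]{BH05}. Let $D$ be a generalized Dirac operator along a foliation $F$ of a compact manifold, with Hausdorff graph. Two classes in Haefliger cohomology are attached to $D$. One is the Chern character of its $K$-theory index, constructed in \cite{BH04}. The other is the Chern character of its index bundle, the graded projection $\alpha P_0$ onto its kernel, which is defined when $P_0$ is transversely smooth. The theorem says that they agree in degree $2k$ if the Novikov-Shubin invariants of $D$ are greater than $k$.

The first results of this kind are in \cite{He95} and \cite{HL99}. They use Bismut superconnections and need the invariants to exceed three times the codimension. Benameur and Heitsch lowered this to half the codimension by working with a heat kernel idempotent, and with Wahl \cite{BHW14} they showed that this bound is sharp. The proofs in \cite{HL99} and \cite{BH05} cut the spectrum of $D^2$ into $\{0\}$, $(0,\epsilon)$ and $[\epsilon,\infty)$, let $\epsilon$ shrink as time grows, and estimate the pieces separately. They therefore assume that the spectral projections $P_\epsilon$ for $(0,\epsilon)$ are transversely smooth. Azzali, Goette and Schick \cite{AGS15} avoid this assumption for the Euler and signature operators on families of coverings. Their method depends on a flat superconnection, which a general $D$ does not have.

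We keep the plan of \cite{BH05}, which is to rescale an idempotent representing the index and pass to the limit, but we do not cut the spectrum. Our idempotent $\pi_-+A_t$ is made from functions of $tD$ with compactly supported Fourier transform, so neither heat kernel estimates nor an enlarged operator algebra is needed. The proof consists of three observations.
\begin{enumerate}
\item The transverse derivative of such a function of $tD$ is $\cO(t)$.
\item For a suitable function $\psi$ and $a_t=\psi(tD)-P_0$, we have $A_t-\alpha P_0=a_t^2B_ta_t^2$. One factor $a_t^2$ thus survives a differentiation.
\item The trace of $a_t^2$ is $\cO(t^{-2\beta})$, where $\beta$ is the Novikov-Shubin exponent.
\end{enumerate}
The Chern form of degree $2k$ contains at most $2k$ derivatives, so the error is $\cO(t^{2k-2\beta})$. No regularity of $P_\epsilon$ is used. Finite propagation parametrices and the Duhamel argument for (1) are standard tools. See \cite{R87,CM90,MW94}, and \cite{BH21} for a recent use of such functions on foliations.

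Two conventions of \cite{BH05} should be made explicit, since we adopt both. First, that paper treats the transverse derivative of $D$ and the curvature $\theta$ as having bounded coefficients on the graph (see its Lemmas 4.5 and 4.8 and the end of its Section 4). We record these bounds as \eqref{bounds}. They hold for every Riemannian foliation, which is the setting of the published version \cite{BH08} (see \cite[Section 1]{BHW14}). They can fail when the linear holonomy is unbounded. There is then no reason for the Chern form of the index bundle to be defined, and we claim nothing in that case. Second, \cite{BH05} identifies two Haefliger classes when representatives of one converge to a representative of the other. We prove this convergence, with a rate. We also show that for Riemannian foliations it forces equality in reduced Haefliger cohomology.

The paper is organized as follows. Section \ref{review} fixes the setting. Section \ref{index} constructs the idempotent and proves (1). Section \ref{chern} writes down the two Chern forms. Section \ref{main} proves (2), (3) and the theorem. Section \ref{riem}, which is not used in that proof, justifies the two conventions for Riemannian foliations.

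\section{Notation and Preliminaries}\label{review}

Let $F$ be an oriented foliation of a compact Riemannian manifold $M$, of even dimension $p$ and codimension $q$, with normal bundle $\nu$. Its holonomy groupoid $\cG$ is assumed to be Hausdorff throughout. The source and range maps are $s$ and $r$, and $\ox$ is the unit in $\wL_x=s^{-1}(x)$. Let $D=(D_x)$ be a generalized Dirac operator along $F$, lifted to the $\wL_x$. It acts on a Hermitian bundle $W=W^+\oplus W^-$ pulled back by $r$, and is odd for the grading $\alpha=\pi_+-\pi_-$. We write $P_0$ for the projection onto $\ker D$, and $P_\epsilon$ for the spectral projection of $D^2$ for $(0,\epsilon)$.

An \emph{operator} is a $\cG$-invariant family $A=(A_x)$ acting on sections of $W|\wL_x$, with coefficients in $\wedge\nu_x^*$. Here $\gamma\in\cG$ acts on the coefficients by its holonomy $h_\gamma$. Pull back by $r$ a connection preserving the grading, and restrict it to the normal bundle $\nu_s$ of the $\wL_x$ in $\cG$. This gives the quasi-connection $\nabla^\nu$ of \cite{BH04}. Set $\pa A=[\nabla^\nu,A]$ and $\theta=(\nabla^\nu)^2$. Then $\pa\pi_\pm=0$, and $\pa D$ and $\theta$ are leafwise differential operators of order at most one. As in \cite{BH05}, it is part of the setting that
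\begin{equation}\label{bounds}
\begin{gathered}
\text{the coefficients of $\pa D$ and $\theta$, and their leafwise}\\
\text{covariant derivatives of each order, are bounded on $\cG$.}
\end{gathered}
\end{equation}

For $m\in\Z$, let $H^m$ be the Sobolev space of $\wL_x$ with norm $\|u\|_m=\|(1+D^2)^{m/2}u\|$. All estimates are uniform in $x$. A family of operators $A_t$, $t\geq1$, has \emph{weight} $j$ if there is $n\geq 0$ such that
$$
\|A_t\|_{H^{m+n}\to H^m}\leq C_m\,t^j\qquad\text{for all } m\in\Z .
$$
Weights add under composition. The $\wL_x$ have uniformly bounded geometry, so elliptic estimates and \eqref{bounds} show that $\pa D$ and $\theta$ have weight $0$, with $n=1$. For the same reason, unit delta sections are uniformly bounded in $H^{-m}$ when $m>p/2$. An operator is \emph{smoothing} if it is bounded from every $H^m$ to every $H^{m'}$. The rows and columns of its Schwartz kernel are then uniformly bounded in $L^2$. All the kernels we meet are Borel on $\cG$.

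Fix a finite good cover of $M$ by foliation charts $U_i$, with transversals $T_i$ and a subordinate partition of unity $\varphi_i$. Let $T$ be the disjoint union of the $T_i$, and $\|\cdot\|_T$ the sup norm for forms on $T$. Let $\cL$ be the span of the compactly supported forms $\xi-h^*\xi$, with $h$ in the holonomy pseudogroup. Haefliger forms \cite{H80} are compactly supported forms on $T$ modulo $\cL$, and $\oH^*_c(M/F)$ is their cohomology. Since kernels without compact support occur, we use the reduced version of \cite[Section 2]{BH11}, in which $\omega$ is set to zero when $\omega$ and $d\omega$ are uniform limits of elements of $\cL$.

For a bounded Borel form $\omega$ on $T$, put
$$
\|\omega\|_{M/F}=\sup_{\cC}|\langle \cC,\omega\rangle|\ \leq\ \|\omega\|_T ,
$$
where $\cC$ runs over the holonomy invariant currents of mass at most one. For smooth compactly supported $\omega$ this is, by the Hahn-Banach theorem, the uniform distance from $\omega$ to $\cL$. Following \cite[Section 4]{BH05}, we identify two classes if their difference has representatives of arbitrarily small seminorm. Such classes have the same pairing with every closed invariant current of finite mass.

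The trace of a smoothing operator is the form on $T$ given by integration along plaques,
$$
\Tr(A)=\sum_i\int_{U_i}\varphi_i(x)\tr A_x(\ox,\ox)\,dx .
$$
It is monotone on self-adjoint operators of degree zero. We include the usual proof of the trace property.

\begin{lemma}\label{trace}
If $A$ and $B$ are smoothing, of degrees $i$ and $j$, then
$$\|\Tr(AB)-(-1)^{ij}\Tr(BA)\|_{M/F}=0.$$
\end{lemma}

\begin{proof}
For $\gamma\in\wL_x$ put $\eta(\gamma)=\tr\bigl(A_x(\ox,\gamma)B_x(\gamma,\ox)\bigr)$, and define $\eta'$ by interchanging $A$ and $B$. By Cauchy-Schwarz, $\eta$ and $\eta'$ are bounded in $L^1(\wL_x)$. Their integrals are $\tr(AB)_x(\ox,\ox)$ and $\tr(BA)_x(\ox,\ox)$. Invariance gives $\eta(\gamma)=(-1)^{ij}h_\gamma^*\eta'(\gamma^{-1})$. Let $\chi$ have compact support in a chart of $\cG$. By Fubini's theorem, the contribution of $\chi(\gamma)\eta(\gamma)$ to $\Tr(AB)$ and that of $\chi(\gamma^{-1})\eta'(\gamma)$ to $(-1)^{ij}\Tr(BA)$ differ by a finite sum of Borel forms $\xi-h^*\xi$. Pair with $\cC$ and sum over a partition of unity on $\cG$, using dominated convergence.
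\end{proof}

\section{The $K$-theory index}\label{index}

Let $\Psi^{-\infty}$ be the algebra of degree zero operators whose kernels are smooth and compactly supported on $\cG$. Let $\cP$ be the algebra of Schwartz functions on $\R$ with compactly supported Fourier transform. We use the following consequence of finite propagation speed \cite{R87}. Since $\cG$ is Hausdorff, the wave operators $e^{i\sigma D}$ act on $C_c^\infty(\cG;W)$, smoothly in $\sigma$, and
$$
g(tD)=\int\widehat g(\sigma)\,e^{i\sigma tD}\,d\sigma\ \in\ \Psi^{-\infty}\qquad\text{for } g\in\cP .
$$

\begin{lemma}\label{duhamel}
For $g\in\cP$, the family $g(tD)$ has weight $0$ and $\pa(g(tD))$ has weight $1$.
\end{lemma}

\begin{proof}
The first claim is the spectral theorem. For the second, apply $\nabla^\nu$ to the equation $\frac{d}{d\sigma}e^{i\sigma D}u=iDe^{i\sigma D}u$, with $u\in C_c^\infty(\cG;W)$. Duhamel's formula gives
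$$
\pa(e^{i\sigma D})=i\int_0^\sigma e^{i(\sigma-\tau)D}\,(\pa D)\,e^{i\tau D}\,d\tau .
$$
The wave operators are unitary on every $H^m$, so this has norm at most $C_m|\sigma|$ from $H^{m+1}$ to $H^m$. Hence $\pa(g(tD))$ has norm at most $C_m\,t\int|\sigma\widehat g(\sigma)|\,d\sigma$.
\end{proof}

We recall the definition of the index \cite{CM90,BH04}. Let $Q$ be an odd, uniformly supported, pseudodifferential parametrix for $D$. Put $S_+=1-Q^-D^+$ and $S_-=1-D^+Q^-$. Then $\Ind_a(D^+)=[e]-[\pi_-]\in K_0(\Psi^{-\infty})$, where
\begin{equation}\label{idem}
e=\begin{pmatrix}S_+^2&-Q^-(S_-+S_-^2)\\-S_-D^+&1-S_-^2\end{pmatrix}.
\end{equation}
This class does not depend on $Q$, and is unchanged when $D$ is replaced by $tD$.

Fix a real even function $\psi\in\cP$ with $\psi(0)=1$, and put $f=\psi^5$. The functions
$$
b_0=\psi f,\qquad b_1=\psi\,(1-f^2)/\lambda,\qquad b_2=\lambda\psi
$$
of the variable $\lambda$ lie in $\cP$. The first is even with $b_0(0)=1$, and the other two are odd. Set
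\begin{equation}\label{AB}
B_t=\alpha\, b_0(tD)-\pi_+b_1(tD)-\pi_-b_2(tD),\qquad A_t=\psi(tD)^4B_t .
\end{equation}

\begin{proposition}\label{represent}
For each $t\geq 1$, $\pi_-+A_t$ is an idempotent, and
$$\Ind_a(D^+)=[\pi_-+A_t]-[\pi_-].$$
\end{proposition}

\begin{proof}
The odd function $u=(1-f)/\lambda$ has bounded, compactly supported Fourier transform. So $Q=u(tD)$ acts on $C_c^\infty(\cG;W)$, and $1-Q\,tD=1-tD\,Q=f(tD)$. Let $Q'$ be any parametrix for $tD$ as above, and $S'=1-tD\,Q'$. Then $Q-Q'=QS'-f(tD)Q'\in\Psi^{-\infty}$, so $Q$ is also such a parametrix. Substituting $tD$ and $Q$ in \eqref{idem} gives $\pi_-+A_t$.
\end{proof}

\section{The two Chern characters}\label{chern}

The Chern character of \cite{BH04} is written with Connes' differential $\delta$ and trace $\Phi$ on $2\times2$ matrices. An operator $A$ of degree zero is identified with $\diag(A,0)$, and $\delta A=\left(\begin{smallmatrix}\pa A&A\\A&0\end{smallmatrix}\right)$. Products are taken with $\diag(1,\theta)$ inserted between the factors. On a matrix with zero second row, $\Phi$ is $\Tr$ of the upper left entry. Multiplying out gives
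\begin{equation}\label{omega}
\omega_k(A):=\Phi\bigl(A(\delta A)^{2k}\bigr)=\sum_w\Tr(Aw),
\end{equation}
where $w$ runs over the words of total degree $2k$ in the letters $\pa A$ and $A\theta A$. If $A$ is itself a matrix of operators, $\Tr$ includes the matrix trace.

Put $c_k=(-2i\pi)^{-k}/k!$. Suppose that a class in $K_0(\Psi^{-\infty})$ is the difference of two idempotents $\Lambda_j+E_j$, with $\Lambda_j$ a scalar matrix and $E_j$ a matrix over $\Psi^{-\infty}$. By \cite{BH04}, the form $c_k(\omega_k(E_1)-\omega_k(E_2))$ is closed, and its Haefliger class depends only on the $K$-theory class. This is the definition of $\ch_a^k$.

\begin{corollary}\label{chind}
For each $t\geq1$, the form $c_k\,\omega_k(A_t)$ represents $\ch^k_a(\Ind_a(D^+))$.
\end{corollary}

\begin{proof}
The involution $U=\left(\begin{smallmatrix}\pi_+&\pi_-\\ \pi_-&\pi_+\end{smallmatrix}\right)$ conjugates $\diag(\pi_-,\pi_+)$ to the scalar matrix $\Lambda=\diag(0,1)$. By Proposition \ref{represent}, the index is therefore $[\Lambda+U\diag(A_t,0)U]-[\Lambda]$. Since $U$ is a bundle map commuting with $\nabla^\nu$, it cancels from every term of \eqref{omega}.
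\end{proof}

From now on we assume that $P_0$ is transversely smooth, so that its kernel is smooth on $\cG$, and that $\pa P_0$ is bounded on $L^2$. The class $\ch_a^k([P_0])$ is by definition that of $c_k\,\omega_k(\alpha P_0)$ \cite[Section 3]{BH05}. This definition presupposes the following routine facts, which we verify for completeness.

\begin{lemma}\label{leibniz}
The operator $\pa P_0$ is smoothing, and $\pa$ is a derivation on the algebra generated by $P_0$, $\pi_\pm$ and the $g(tD)$, $g\in\cP$.
\end{lemma}

\begin{proof}
The Leibniz rule is formal when one factor is $\pi_\pm$ or lies in $\Psi^{-\infty}$, since such a factor acts on both $C_c^\infty(\cG;W)$ and $C^\infty(\cG;W)$. Applied to $P_0=\psi(D)P_0\psi(D)$, it shows that $\pa P_0$ is smoothing. As $g(tD)P_0=g(0)P_0$, only the product $P_0P_0$ remains.

Let $\rho(\gamma)$ be the distance from $\ox$ to $\gamma$ in $\wL_x$. It is a proper, locally Lipschitz function on $\cG$. The principal symbol of $\pa D$ bounds the derivative of the leafwise metric in the directions $\nu_s$. Integrating along a minimizing geodesic, we get $|\nabla^\nu\rho|\leq C(1+\rho)$ from \eqref{bounds}. Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\chi_n=\chi(\rho/n)$. Then $\nabla^\nu\chi_n$ is uniformly bounded and tends to $0$ pointwise.

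For $u\in C_c^\infty(\cG;W)$, both $v=P_0u$ and $\nabla^\nu v=(\pa P_0)u+P_0\nabla^\nu u$ are bounded in leafwise $L^2$. Letting $n\to\infty$ in
$$
\nabla^\nu P_0(\chi_nv)=(\pa P_0)\chi_nv+P_0\bigl(\chi_n\nabla^\nu v+(\nabla^\nu\chi_n)v\bigr)
$$
gives $\nabla^\nu v=(\pa P_0)v+P_0\nabla^\nu v$. Comparing the two expressions for $\nabla^\nu v$, we obtain $\pa P_0=(\pa P_0)P_0+P_0(\pa P_0)$.
\end{proof}

\section{Proof of the Main Theorem}\label{main}

The Novikov-Shubin invariants of $D$ are said to be greater than $k$ if, for some $\beta>k$,
\begin{equation}\label{NS}
\|\Tr(P_\epsilon)\|_T=\cO(\epsilon^\beta)\qquad\text{as }\epsilon\to0 .
\end{equation}
The theorems below are in the setting of Section \ref{review}, so $\cG$ is Hausdorff and \eqref{bounds} is in force.

\begin{theorem}\label{limit}
Let $P_0$ be transversely smooth, with $\pa P_0$ bounded. If the Novikov-Shubin invariants of $D$ are greater than $q/2$, then
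$$
\ch_a(\Ind_a(D^+))=\ch_a([P_0]).
$$
\end{theorem}

Haefliger forms have degree at most $q$, so this follows from the next statement.

\begin{theorem}\label{limit-k}
Let $P_0$ be transversely smooth, with $\pa P_0$ bounded, and let $0\leq2k\leq q$. If \eqref{NS} holds with $\beta>k$, then
\begin{equation}\label{rate}
\|\omega_k(A_t)-\omega_k(\alpha P_0)\|_{M/F}=\cO(t^{2k-2\beta})\qquad\text{as }t\to\infty,
\end{equation}
and consequently
$$
\ch^k_a(\Ind_a(D^+))=\ch^k_a([P_0])\quad\text{in }\oH^{2k}_c(M/F).
$$
\end{theorem}

Put $a_t=\psi(tD)-P_0=\psi(tD)(1-P_0)$. This operator is self-adjoint and smoothing. The hypothesis \eqref{NS} enters only through the following lemma.

\begin{lemma}\label{small}
If $X_t$ and $Y_t$ are homogeneous families of weights $i$ and $j$, then
$$\|\Tr(X_t\,a_t^2\,Y_t)\|_{M/F}=\cO(t^{i+j-2\beta}).$$
\end{lemma}

\begin{proof}
Both $X_ta_t$ and $a_tY_t$ are smoothing. By Lemma \ref{trace}, it suffices to estimate $\Tr(a_tZ_ta_t)$, where $Z_t=Y_tX_t$. For some $n$, the norm of $Z_t$ from $H^n$ to $H^0$ is $\cO(t^{i+j})$. Let $\delta_\mu$ be the delta sections at $\ox$ given by an orthonormal basis of $W_{\ox}$. Then
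$$
|\tr(a_tZ_ta_t)_x(\ox,\ox)|\leq\sum_\mu|\langle Z_ta_t\delta_\mu,a_t\delta_\mu\rangle|
\leq Ct^{i+j}\sum_\mu\|a_t\delta_\mu\|_n^2 .
$$
The last sum is $\tr\bigl((1+D^2)^na_t^2\bigr)_x(\ox,\ox)$. So we must show that
\begin{equation}\label{HS}
\bigl\|\Tr\bigl((1+D^2)^na_t^2\bigr)\bigr\|_T=\cO(t^{-2\beta}).
\end{equation}

Fix an integer $\ell>\max(p/2,\beta)$. Since $P_\epsilon\leq(1+\epsilon)^\ell(1+D^2)^{-\ell}$ and the $\delta_\mu$ are bounded in $H^{-\ell}$, we have $\|\Tr(P_\epsilon)\|_T\leq C(1+\epsilon)^\ell$. Together with \eqref{NS}, this gives $\|\Tr(P_\epsilon)\|_T\leq C(\epsilon^\beta+\epsilon^\ell)$ for all $\epsilon>0$. As $\psi$ is a Schwartz function and $t\geq1$, the spectral theorem gives
$$
(1+D^2)^na_t^2\ \leq\ C(1+t^2D^2)^{-\ell-1}(1-P_0)\ =\ C(\ell+1)\int_0^\infty\frac{P_{u/t^2}\,du}{(1+u)^{\ell+2}} .
$$
The trace of the right side is at most a constant times
$$t^{-2\beta}\int_0^\infty\frac{u^\beta+u^\ell}{(1+u)^{\ell+2}}\,du .$$
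The integral converges, which proves \eqref{HS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit-k}]
Put $R_t=A_t-\alpha P_0$. From \eqref{AB} we see that $P_0B_t=\alpha P_0$ and that $a_t$ commutes with $B_t$. Since $a_t^4=\psi(tD)^4-P_0$, it follows that $R_t=a_t^4B_t$. Hence, by Lemma \ref{leibniz},
\begin{equation}\label{factor}
R_t=a_t^2\,B_t\,a_t^2,\qquad
\pa R_t=\pa(a_t^2B_t)\,a_t^2+a_t^2\,B_t\,\pa(a_t^2).
\end{equation}
By Lemmas \ref{duhamel} and \ref{leibniz}, the families $\alpha P_0$, $a_t^2$, $B_t$, $a_t^2B_t$ and $R_t$ have weight $0$, and their derivatives have weight $1$. The curvature $\theta$ has weight $0$.

Substitute $A_t=\alpha P_0+R_t$ in \eqref{omega} and expand. The terms which contain neither $R_t$ nor $\pa R_t$ add up to $\omega_k(\alpha P_0)$. In each of the finitely many others, choose one occurrence of $R_t$ or $\pa R_t$ and replace it using \eqref{factor}. The term becomes a sum of at most two expressions $\Tr(X_ta_t^2Y_t)$. These have degree $2k$, so they contain at most $2k$ differentiated factors, and the weights of $X_t$ and $Y_t$ add up to at most $2k$. Lemma \ref{small} now gives \eqref{rate}.

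By Corollary \ref{chind}, the form $c_k(\omega_k(A_t)-\omega_k(\alpha P_0))$ represents the difference of the two Chern characters for every $t\geq1$. Its seminorm tends to zero because $\beta>k$.
\end{proof}

\section{Riemannian foliations}\label{riem}

Suppose now that $F$ is Riemannian. We first check \eqref{bounds}. The lift of $X\in\nu_x$ to $\nu_s$ at $\gamma$ is mapped by $r$ to the holonomy translate $h_\gamma X$, which is parallel along the leaf for the Bott connection. So $\pa D$ and $\theta$ are obtained by evaluating fixed forms on $M$, with values in leafwise differential operators, on such translates. Since $|h_\gamma X|\leq C|X|$ and $M$ is compact, \eqref{bounds} follows.

The next proposition shows that the identification of classes made in Section \ref{review} loses nothing. Thus Theorems \ref{limit} and \ref{limit-k} are equalities in the cohomology of the reduced Haefliger complex itself. The proposition is close to the duality theorems of Sergiescu \cite{S85}, and the proof is the classical finiteness argument of Cartan and Serre.

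\begin{proposition}
Let $F$ be Riemannian. A closed Haefliger form $\omega$ which vanishes on all closed invariant currents of finite mass is exact.
\end{proposition}

\begin{proof}
Give the transversals a holonomy invariant metric, and let $\cD=d+d^*$ on them. By compactness there is $\kappa>0$ such that every point of $M$ is the center of a transverse ball of radius $4\kappa$, and holonomy along any leafwise path extends to an isometry of these balls. Choose an even $g\in\cP$ with $g(0)=1$ and $\widehat g$ supported in $[-\kappa,\kappa]$. The operators
$$
S=g(\cD),\qquad K=d^*\,\frac{1-g(\cD)}{\cD^2}
$$
have propagation at most $\kappa$, so on forms with small support they are defined locally and commute with these isometries. They therefore act on forms modulo $\cL$, and dually on invariant currents. Moreover $S$ is smoothing, $Sd=dS$, and $1-S=dK+Kd$.

For an invariant current $\cC$, the current $\cC\circ S$ is smooth and invariant, so has finite mass. It tends weakly to $\cC$ when $g(\lambda)$ is replaced by $g(\epsilon\lambda)$ and $\epsilon\to0$. By the Hahn-Banach theorem, $\cL$ has the same closure among smooth forms for the sup norm as for the $C^\infty$ topology. Every Haefliger form has a representative supported in one fixed compact subset of $T$. So the reduced Haefliger forms make up a Fr\'echet space, on which $S$ is compact.

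If $\cC$ is closed, then $\langle\cC,\omega\rangle=\langle\cC\circ S,\omega\rangle=0$. By Hahn-Banach again, $\omega$ lies in the closure $Z$ of the space of exact forms. By the Riesz theory of compact operators, $(1-S)Z=dKZ$ is closed and of finite codimension in $Z$. The space of exact forms contains $dKZ$, so it is closed too, and it contains $\omega$.
\end{proof}

\begin{thebibliography}{BHW14}

\bibitem[AGS15]{AGS15} S. Azzali, S. Goette and T. Schick, {\em Large time limit and local $L^2$-index theorems for families}, J. Noncommut. Geom. {\bf 9} (2015) 621--664. arXiv:1306.5659.

\bibitem[BH04]{BH04} M-T. Benameur and J. L. Heitsch, {\em Index theory and non-commutative geometry I. Higher families index theory}, K-Theory {\bf 33} (2004) 151--183.

\bibitem[BH05]{BH05} M-T. Benameur and J. L. Heitsch, {\em Index theory and non-commutative geometry II. Dirac operators and index bundles}, arXiv:math/0504385 (2005).

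\bibitem[BH08]{BH08} M-T. Benameur and J. L. Heitsch, {\em Index theory and non-commutative geometry II. Dirac operators and index bundles}, J. K-Theory {\bf 1} (2008) 305--356.

\bibitem[BH11]{BH11} M-T. Benameur and J. L. Heitsch, {\em The twisted higher harmonic signature for foliations}, J. Differential Geom. {\bf 87} (2011) 389--467. arXiv:0711.0352.

\bibitem[BH21]{BH21} M-T. Benameur and J. L. Heitsch, {\em Dirac operators on foliations with invariant transverse measures}, arXiv:2109.09806.

\bibitem[BHW14]{BHW14} M-T. Benameur, J. L. Heitsch and C. Wahl, {\em An interesting example for spectral invariants}, J. K-Theory {\bf 13} (2014) 305--311. arXiv:1304.7086.

\bibitem[CM90]{CM90} A. Connes and H. Moscovici, {\em Cyclic cohomology, the Novikov conjecture and hyperbolic groups}, Topology {\bf 29} (1990) 345--388.

\bibitem[H80]{H80} A. Haefliger, {\em Some remarks on foliations with minimal leaves}, J. Differential Geom. {\bf 15} (1980) 269--284.

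\bibitem[He95]{He95} J. L. Heitsch, {\em Bismut superconnections and the Chern character for Dirac operators on foliated manifolds}, K-Theory {\bf 9} (1995) 507--528.

\bibitem[HL99]{HL99} J. L. Heitsch and C. Lazarov, {\em A general families index theorem}, K-Theory {\bf 18} (1999) 181--202.

\bibitem[MW94]{MW94} H. Moscovici and F. Wu, {\em Localization of topological Pontryagin classes via finite propagation speed}, Geom. Funct. Anal. {\bf 4} (1994) 52--92.

\bibitem[R87]{R87} J. Roe, {\em Finite propagation speed and Connes' foliation algebra}, Math. Proc. Cambridge Philos. Soc. {\bf 102} (1987) 459--466.

\bibitem[S85]{S85} V. Sergiescu, {\em Cohomologie basique et dualit\'e des feuilletages riemanniens}, Ann. Inst. Fourier {\bf 35} (1985), no. 3, 137--158.

\end{thebibliography}
\end{document}
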